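\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cD}{{\cal D}}

\begin{document}
\sloppy

\centerline{\large\bf Positive Energy and Domain Walls in the}
\centerline{\large\bf Supersymmetric O(N) Sigma Model}
\vskip 1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the large $N$ supersymmetric O(N) sigma model in two and three
dimensions without assuming that the background fields are constant.
We prove an identity which splits the effective energy into a central
charge, a multiple of the tadpole constraint, and a sum of squares.
On the constraint surface no soliton or crystal has negative energy, only
the homogeneous supersymmetric vacua have zero energy, and the planar
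$\tanh$ wall is the unique lightest wall.
The identity holds at every coupling and extends to O(N) vector models
with a superpotential.
We also calculate the wall tension at the next order in $1/N$.
In three dimensions it is $(N-4)m^2/8\pi$, where $m$ is the physical mass.
\end{abstract}

\section{Introduction}

The supersymmetric O(N) sigma model goes back to Witten \cite{witten}.
Alvarez \cite{alvarez} solved it in two dimensions at large $N$ and found
a dynamically generated mass.

Matsuda \cite{matsuda} determined its phases in two and three dimensions
from the tadpole equations for constant fields. Supersymmetry is unbroken
in each phase. He argued that the negative values of the one-loop
potential are fictitious, and expected that a term quadratic in the
Lagrange multiplier would restore positivity.

For constant fields the matter is settled.
Bardeen, Higashijima and Moshe \cite{bhm} and Moshe and Zinn-Justin
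\cite{mzj} studied the three-dimensional vector models. The latter give a
manifestly non-negative energy density for the sigma model in both dimensions.

Negative energy has since reappeared for fields that are not constant.
Nitta and Yoshii \cite{ny} constructed solitons of the large $N$
$CP^{N-1}$ model. Gorsky, Pikalov and Vainshtein \cite{gpv} found their
energy to be negative, and obtained a similar configuration in the
supersymmetric O(N) model. Bolognesi, Gudnason, Konishi and Ohashi
\cite{bgko} showed that the vacuum of the two-dimensional bosonic
$CP^{N-1}$ model is unique, and traced the conflict to zero modes.

What is true in the supersymmetric model when all the fields depend on
position? The supersymmetry algebra suggests the bound $E\ge|Z|$, with $Z$
the central charge \cite{wo}. But the large $N$ energy is a non-local
functional which does take negative values, and the algebra does not tell
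us which backgrounds reach the bound. In three dimensions one also lacks
the inverse scattering method that works for the two-dimensional
Gross-Neveu model \cite{dhn}.

In this paper we prove the bound for static backgrounds of arbitrary shape,
with an exact remainder, and find all cases of equality.
Section 2 fixes the notation. Section 3 derives two trace formulas, and
section 4 combines them into the main identity.
Section 5 applies it to the negative energy states mentioned above.
These results are theorems about the leading order in $1/N$.
Section 6 is a supergraph calculation of the next order.

The two-dimensional kink and its leading mass are known \cite{dhn,gpv},
and planar profiles of the three-dimensional Gross-Neveu model were studied
in \cite{urlichs}. To our knowledge the identity, the resulting bound and
uniqueness among non-planar walls, and the $1/N$ correction to the
three-dimensional tension are new.

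\section{Review of the large $N$ effective energy}

Let $D=d+1$ be 2 or 3. We use the superspace conventions of \cite{ggrs},
and write $\cD$ for the square of the spinor derivative, so that
$\int d^2\theta\,Y=\cD Y|$ and $\cD^2=\partial^2$. The Euclidean action is
\begin{equation}
 S=-\int d^Dx\,d^2\theta\left[\frac12\Phi_j(\cD+\Sigma)\Phi_j
 -\frac N2U(\Sigma)\right],\qquad
 \sigma=\Sigma|,\quad\lambda=-\cD\Sigma| ,
\end{equation}
with $j=1,\dots,N$. We put $u=U'$.
The sigma model is the case $u=1/g^2$, in which $\Sigma$ imposes
$\Phi_j\Phi_j=N/g^2$. A quadratic $U$ gives the $\Phi^4$ model of
\cite{bhm}. Our identity holds for any smooth $U$.

Eliminate the auxiliary component of $\Phi_j$, and let $v=(v_j)$ be the
classical part of the scalar $n_j=\Phi_j|$.
In a static background $(\sigma,\lambda,v)$ the squared frequencies of the
scalars and of the Majorana fermions are the spectra of
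\begin{align}
 B&=-\nabla^2+\sigma^2+\lambda,\\
 F&=H^2=-\nabla^2+\sigma^2-\gamma_2\,\partial_1\sigma
       +\gamma_1\,\partial_2\sigma .
\end{align}
Here $H=-i\gamma_1\partial_1-i\gamma_2\partial_2+\gamma_3\sigma$, and the
$\gamma_a$ are the Pauli matrices. For $D=2$ the coordinate $x_2$ is omitted.
Inside traces we let $B$ act on two-component functions, while
$e^{-tB}(x,x)$ always means the scalar kernel.
The zero-point energy is then $\frac N4\Tr(\sqrt B-\sqrt F)$.
With a proper time cutoff $\epsilon$, the energy at leading order in $N$ is
\begin{align}
 E={}&\frac{N}{8\sqrt\pi}\int_\epsilon^\infty\frac{dt}{t^{3/2}}
 \Tr\left(e^{-tF}-e^{-tB}\right)\nonumber\\
 &+\frac12\int_\Omega\left[|\nabla v|^2+(\sigma^2+\lambda)v^2
 -N\lambda\,u(\sigma)\right].\label{E}
\end{align}
The cell $\Omega$ is specified below. The multiplier $\lambda$ is fixed by
the tadpole constraint $C(x)=0$, where
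\begin{align}
 C(x)&=2\frac{\delta E}{\delta\lambda(x)}=v^2+NG_B(x)-Nu(\sigma),\label{C}\\
 G_B(x)&=\frac1{2\sqrt\pi}\int_\epsilon^\infty\frac{dt}{\sqrt t}\,
 e^{-tB}(x,x).
\end{align}
In the sigma model this is $\langle n^2(x)\rangle=N/g^2$.
For $B=-\nabla^2+M^2$ the tadpole $G_B$ becomes
\begin{equation}
 G(M^2)=\int_\epsilon^\infty dt\,(4\pi t)^{-D/2}e^{-tM^2}.
\end{equation}
The continuum limit, which we denote by $\epsilon=0$, is taken with
$u(\sigma)-G(\mu^2)$ held fixed for some $\mu>0$. In this limit
\begin{equation}\label{Gdiff}
 G(\sigma^2)-G(m^2)=\frac1{4\pi}\ln\frac{m^2}{\sigma^2}\quad(D=2),\qquad
 G(\sigma^2)-G(m^2)=\frac{m-|\sigma|}{4\pi}\quad(D=3).
\end{equation}

By a {\it background} we mean real smooth fields on ${\mathbb R}^d$,
bounded together with all derivatives, for which $B\ge0$, and which belong
to one of two classes.

(a) {\it Crystals.} The fields are periodic in every direction, with
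arbitrary periods. $\Omega$ is a unit cell, so $E$ is the energy per cell.
Constant fields are included.

(b) {\it Walls and lumps.} The fields have an arbitrary period $L$ in $x_2$, and
$\Omega={\mathbb R}\times[0,L]$. For $D=2$ we take $\Omega={\mathbb R}$ and $L=1$.
As $x_1\to\pm\infty$ we have $\sigma\to\sigma_\pm$ and $\sigma v^2\to0$
uniformly. The functions $\lambda$, $\nabla\sigma$, $|\nabla v|^2$ and
$\sigma^2v^2$ are integrable over $\Omega$, and $\sigma^2-\sigma_\pm^2$ is
integrable over the corresponding half of $\Omega$.

The symbol $\Tr$ means the integral over $\Omega$ of the matrix trace $\tr$
of the diagonal kernel, and $\|P\|^2=\Tr P^\dagger P$.
For bounded $t$, the kernels of $e^{-tB}$, $e^{-tF}$ and $\sqrt t\,He^{-tF}$
obey the standard Gaussian bound $c\,t^{-d/2}e^{-|x-y|^2/ct}$.
A product of such kernels, with at least one insertion integrable over
$\Omega$, therefore has an absolutely convergent trace.
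By periodicity, any one of its integration points may be the one restricted
to $\Omega$. Hence $\Tr$ is cyclic on all the products used below.

\section{Two trace formulas}

The one-loop energy will be divided into a part that is positive and a
part that depends only on $\sigma_\pm$. We treat them in turn.

\medskip\noindent(1) Positive part\medskip

Let $A$ and $A'$ be Schr\"odinger operators with bounded Hermitian matrix
potentials and the periodicity of the background. Suppose that $X=A'-A$ is
integrable over $\Omega$. Let $\Pi$ be a constant orthogonal projector
that commutes with $A$. Using Duhamel's formula twice gives
\begin{align}
 e^{-tA'}-e^{-tA}={}&-\int_0^tda\,e^{-aA}Xe^{-(t-a)A}\nonumber\\
 &+\int_0^tds\int_0^sda\,e^{-aA}Xe^{-(t-s)A'}Xe^{-(s-a)A}.
\end{align}
Multiply by $\Pi$ and take the trace. By cyclicity the integrands no
longer depend on $a$, and we obtain
\begin{align}
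 \Tr\Pi\left(e^{-tA'}-e^{-tA}\right)&=-t\Tr\Pi Xe^{-tA}+R(t),\label{first}\\
 R(t)&=\int_0^tds\,s\left\|e^{-(t-s)A'/2}\,X\Pi\,e^{-sA/2}\right\|^2\ge0.
 \label{R}
\end{align}
This is Klein's trace inequality (see \cite{carlen}) with its remainder
kept. Heat operators are injective and have dense range, so for any $t>0$
\begin{equation}\label{zero}
 R(t)=0\quad\Longleftrightarrow\quad X\Pi=0 .
\end{equation}
The Gaussian bounds give $R(t)=O(t^{2-d/2})$ as $t\to0$.
Thus $t^{-3/2}R(t)$ is integrable at $t=0$ for $d\le2$.

As a first application, fix $\sigma$ and $v$, and take $\Pi=1$ with $A$ and
$A'$ the operators $B$ for two multipliers $\lambda\ne\lambda'$.
If $E[\lambda]$ is finite and $C[\lambda]$ is bounded, then (\ref{E}) and
(\ref{first}) give
\begin{equation}\label{concave}
 E[\lambda']<E[\lambda]+\frac12\int_\Omega(\lambda'-\lambda)\,C[\lambda].
\end{equation}
So a solution of the constraint is the strict {\it maximum} of $E$ over
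real $\lambda$. Concavity of this kind also underlies the uniqueness
argument of \cite{bgko}.

\medskip\noindent(2) Topological part\medskip

We next show that $I=\Tr\gamma_2e^{-tF}$ vanishes in class (a), and that in
class (b)
\begin{equation}\label{second}
 I=2tL\,(4\pi t)^{-d/2}\int_{\sigma_-}^{\sigma_+}d\sigma\,e^{-t\sigma^2}.
\end{equation}
For $d=1$ this is the heat kernel form of Callias' index formula
\cite{callias}. For $d=2$ the operator $\gamma_2$ is the velocity along the
wall, and the mechanism is the one that makes edge currents insensitive to
disorder \cite{krs}. It suffices to prove the case $d=2$. Indeed, a profile
$\sigma(x_1)$ can be regarded as a profile in the plane, which multiplies
both sides by $L(4\pi t)^{-1/2}$.

First we reduce to profiles that equal $\sigma_\pm$ at large $|x_1|$.
Put $A=-\nabla^2+\sigma^2$. Since $\tr\gamma_2e^{-tA}(x,x)=0$,
\begin{equation}
 I=-\int_0^tds\,\Tr\left[e^{-sA}\gamma_2e^{-(t-s)F}(F-A)\right],
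\end{equation}
and $F-A$ is linear in $\nabla\sigma$.
Replace $\sigma$ by $\sigma_\pm$ beyond $|x_1|=r$, interpolating over a unit
distance. As $r\to\infty$ the gradients converge in $L^1(\Omega)$, and the
potentials stay bounded and converge locally uniformly.
By dominated convergence $I$ tends to its original value.

Second, $I$ is unchanged by a variation $\delta\sigma=\varphi$ whose
support in $\Omega$ is bounded. A change of $H$ by a matrix function $Y$
changes the heat operator, to first order, by
\begin{equation}
 \delta_Ye^{-tH^2}=-\int_0^tds\,e^{-(t-s)H^2}(HY+YH)\,e^{-sH^2}.
\end{equation}
Cyclicity and the substitution $s\to t-s$ give
$\Tr Y'\delta_Ye^{-tH^2}=\Tr Y\delta_{Y'}e^{-tH^2}$.
With $Y=\gamma_3\varphi$ and $Y'=\gamma_2$ this reads
\begin{equation}
 \delta I=\Tr\left[\gamma_3\varphi\,\frac{d}{da}
 e^{-t(H+a\gamma_2)^2}\Big|_{a=0}\right].
\end{equation}
Now $H+a\gamma_2=e^{-iax_2}He^{iax_2}$, and this conjugation does not
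change the diagonal of a kernel. Hence $\delta I=0$.
In class (a) we can deform $\sigma$ to zero, so $I=0$.

Third, in class (b) we can deform $\sigma$ to $f(\kappa x_1)$, where $f'$
has compact support, $f(\pm\infty)=\sigma_\pm$, and $\kappa>0$ is arbitrary.
On the eigenspaces $\gamma_2=\pm1$ the potential of $F$ is
$f^2\mp\kappa f'$. With $y=\kappa x_1$, the Feynman-Kac formula gives
\begin{equation}
 I=\frac{L}{4\pi t}\left\langle\int dy\;
 e^{-\int_0^tf(y+\kappa b(s))^2ds}\;\frac2\kappa
 \sinh\left(\kappa\int_0^tf'(y+\kappa b(s))\,ds\right)\right\rangle ,
\end{equation}
where the average is over Brownian bridges $b$.
For $\kappa\le1$ the $y$ integral is bounded by a constant times
$t\int|f'|$, whatever the path. For each path it tends to
$2t\int f'e^{-tf^2}dy$ as $\kappa\to0$. This proves (\ref{second}).

\section{Phases and walls in the supersymmetric sigma model}

For $\eta=\pm1$ let $\Pi_\eta=\frac12(1-\eta\gamma_2)$, so that
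$1=2\Pi_\eta+\eta\gamma_2$. Since $B$ is a scalar operator,
\begin{equation}\label{split}
 \Tr\left(e^{-tF}-e^{-tB}\right)
 =2\Tr\Pi_\eta\left(e^{-tF}-e^{-tB}\right)+\eta I .
\end{equation}
We apply (\ref{first}) with $A=B$, $A'=F$ and $\Pi=\Pi_\eta$, and call the
remainder $R_\eta(t)$. Here
\begin{equation}\label{XP}
 X\Pi_\eta=(\eta\partial_1\sigma-\lambda)\,\Pi_\eta
 +\partial_2\sigma\,\gamma_1\Pi_\eta ,\qquad
 \tr\Pi_\eta X=\eta\partial_1\sigma-\lambda .
\end{equation}
Inserting (\ref{first}) and (\ref{second}) in (\ref{split}), we find that
the first line of (\ref{E}) equals
\begin{equation}\label{loop}
 \frac N2\int_\Omega(\lambda-\eta\partial_1\sigma)\,G_B
 +\frac{N}{4\sqrt\pi}\int_\epsilon^\infty\frac{dt}{t^{3/2}}R_\eta(t)
 +\eta L\frac N2\int_{\sigma_-}^{\sigma_+}G(\sigma^2)\,d\sigma .
\end{equation}
The integrand in the second line of (\ref{E}) can be written as
\begin{equation}\label{tree}
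 |\partial_1v-\eta\sigma v|^2+|\partial_2v|^2
 +(\lambda-\eta\partial_1\sigma)(v^2-Nu)
 +\eta\,\partial_1\left(\sigma v^2-NU(\sigma)\right).
\end{equation}
The term $\partial_1(\sigma v^2)$ integrates to zero. In class (a) the last
terms of (\ref{loop}) and (\ref{tree}) do not contribute. Define
\begin{align}
 Z&=L\int_{\sigma_-}^{\sigma_+}w(\sigma)\,d\sigma,\qquad
 w(\sigma)=\frac N2\left[G(\sigma^2)-u(\sigma)\right],\label{Z}\\
 S_\eta&=\frac{N}{4\sqrt\pi}\int_\epsilon^\infty\frac{dt}{t^{3/2}}R_\eta(t)
 +\frac12\int_\Omega\left(|\partial_1v-\eta\sigma v|^2+|\partial_2v|^2\right),
 \label{S}
\end{align}
with $Z=0$ in class (a). Then (\ref{loop}) and (\ref{tree}) add up to
\begin{equation}\label{main}
 \boxed{\;E=\eta Z+\frac12\int_\Omega(\lambda-\eta\partial_1\sigma)\,C
 +S_\eta\;}
\end{equation}
The $t$ integral in the middle term converges absolutely if $C$ is bounded.
The integral in $S_\eta$ has a non-negative integrand, and we allow it the
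value $+\infty$.

The cutoff can be removed term by term. $S_\eta$ increases to its limit,
$Z$ converges by (\ref{Gdiff}), and $C$ converges uniformly because
$e^{-tB}(x,x)-(4\pi t)^{-d/2}e^{-t\mu^2}=O(t^{1-d/2})$.
Finally, the two terms of $X\Pi_\eta$ in (\ref{XP}) have orthogonal ranges.
By (\ref{zero}), $R_\eta$ vanishes only when both do. We have proved:

\begin{theorem}
Let $D=2$ or $3$, let $U$ be smooth, and let $\epsilon\ge0$.
Every background with bounded $C$ satisfies (\ref{main}) for both signs
$\eta$, with $S_\eta\ge0$. If $C=0$, then
\begin{equation}
 E\ge|Z| ,
\end{equation}
and $E=\eta Z$ holds if and only if
\begin{equation}\label{bps}
 \lambda=\eta\,\partial_1\sigma,\qquad\partial_1v=\eta\sigma v,\qquad
 \partial_2\sigma=0,\qquad\partial_2v=0 .
\end{equation}
\end{theorem}

We now specialize to the sigma model, $u=1/g^2$. The function $G$ is
strictly decreasing, and $G(0)$ is infinite for $D=2$.
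For $D=3$ put $1/g_{cr}^2=G(0)$. The equation $G(m^2)=1/g^2$ has a unique
root $m>0$ for every $g$ if $D=2$, and for $g>g_{cr}$ if $D=3$.
We call these cases the massive phase.

\medskip\noindent(1) Vacua\medskip

Suppose $C=0$ and $E=0$. Then $Z=0$, and (\ref{bps}) holds for both signs.
Therefore $\lambda=0$, the fields $\sigma$ and $v$ are constant, and
$\sigma v=0$. The constraint becomes $v^2+NG(\sigma^2)=N/g^2$.
If $\sigma\ne0$, it requires $v=0$ and $\sigma=\pm m$.
If $\sigma=0$, it requires $D=3$ and $g\le g_{cr}$.
Conversely these backgrounds have $E=0$. So we have:

\begin{theorem}
In the sigma model every background with $C=0$ has $E>0$, except for the
following, which have $E=0$.

(1) In the massive phase: $\sigma=\pm m$, $\lambda=0$, $v=0$.

(2) For $D=3$ and $g\le g_{cr}$: $\sigma=\lambda=0$, and $v$ is constant with
$v^2=N(g^{-2}-g_{cr}^{-2})$.
\end{theorem}

These are the phases of \cite{matsuda}. Their homogeneity and the vanishing
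of $\lambda$ now follow from the energy.

\medskip\noindent(2) Walls\medskip

Consider the massive phase with $\sigma_\pm=\pm m$.
By (\ref{Z}), $Z=L\tau_0$ with
\begin{equation}
 \tau_0=\frac N2\int_{-m}^m\left[G(\sigma^2)-G(m^2)\right]d\sigma>0 .
\end{equation}
Suppose $C=0$ and $E=L\tau_0$. Then (\ref{bps}) holds with $\eta=1$, so the
wall is planar. The equation $\partial_1v=\sigma v$ has no bounded solution
other than $v=0$, because $\sigma\to m>0$ on the right.

It remains to find $\sigma$. The multiplier $\lambda'=m^2-\sigma^2$ is
integrable and gives $B=-\nabla^2+m^2$, so it also solves the constraint.
If $\lambda'\ne\lambda$, then (\ref{concave}) gives $E[\lambda']<L\tau_0$,
which contradicts Theorem 1. Hence
\begin{equation}
 \partial_1\sigma=\lambda=m^2-\sigma^2 ,
\end{equation}
and the solutions with our boundary values are $m\tanh m(x_1-a)$.
Conversely, these profiles satisfy both $C=0$ and (\ref{bps}).
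Evaluating $\tau_0$ with (\ref{Gdiff}), we conclude:

\begin{theorem}
In the massive phase, every background with $C=0$ and $\sigma_\pm=\pm m$,
planar or not, has $E\ge L\tau_0$. Equality holds if and only if, for some $a$,
\begin{equation}\label{wall}
 \sigma=m\tanh m(x_1-a),\qquad\lambda=m^2-\sigma^2,\qquad v=0 .
\end{equation}
In the continuum limit $\tau_0=Nm/2\pi$ for $D=2$, and $\tau_0=Nm^2/8\pi$
for $D=3$.
\end{theorem}

The wall (\ref{wall}) is stationary in all the fields, since around it the
last two terms of (\ref{main}) are of second order.

For any profile with $\sigma_\pm=\pm m$, the choice $v=0$,
$\lambda=m^2-\sigma^2$ solves the constraint and turns (\ref{E}) into the
energy of the Gross-Neveu model with $N$ Majorana fermions.
Theorem 3 therefore also identifies the unique lightest wall of that
non-supersymmetric model.

\section{Negative energy}

In the sector $Z=0$, only the middle term of (\ref{main}) can be negative.
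We can now locate the negative energies found in the literature.

Take constant fields first, and put $M^2=\sigma^2+\lambda$.
For $D=3$ and $\epsilon=0$, the identity gives the energy density
\begin{equation}
 \frac12\lambda C+\frac12\sigma^2v^2
 +\frac N{24\pi}(M-|\sigma|)^2(M+2|\sigma|).
\end{equation}
For $C=0$ this agrees with eq.~(2.19) of \cite{mzj}.
For small $\lambda$ and $\sigma\neq0$ the last term is
$N\lambda^2/32\pi|\sigma|$, a positive quadratic term of the kind expected in
\cite{matsuda}. Its exact form for arbitrary fields is the first term of
(\ref{S}). It appears only after the multiple of $C$ is separated, since $E$
itself is concave in $\lambda$ by (\ref{concave}).

Next take the two-dimensional configuration of \cite{gpv},
\begin{equation}
 \sigma=m\tanh mx_1,\qquad\lambda=-\partial_1\sigma,\qquad
 v\propto\frac1{\cosh mx_1}.
\end{equation}
It satisfies (\ref{bps}) with the sign $\eta=-1$, which is the wrong sign for
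its topological charge. When $\lambda=\eta\partial_1\sigma$, the middle term
of (\ref{main}) is absent already at fixed $t$, so the identity needs no
assumption on $C$. It gives
\begin{equation}
 E=-Z=-\frac{Nm}{2\pi}.
\end{equation}
This is exactly the sum of the bosonic energy $-Nm/\pi$ and the fermionic
energy $Nm/2\pi$ obtained in \cite{gpv}.
However, $B$ has a normalizable zero mode, so
$e^{-tB}(x,x)\ge m/(2\cosh^2mx_1)$ for all $t$, and $G_B=+\infty$.
The constraint is met only if that mode is left out of the tadpole, as was
pointed out for the bosonic model in \cite{bgko}.
Theorem 1 shows that no change of profile within our classes, and no
periodic array, can satisfy the full constraint and keep $E<0$.

One may still worry about fields $\sigma,v$ for which the constraint has no
solution. By (\ref{concave}) the quantity to consider is the supremum of $E$
over $\lambda$. Choose $\eta$ with $\eta Z=|Z|$, and set
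$\lambda=\eta\partial_1\sigma$. This is allowed, because
\begin{equation}
 B=(\partial_1+\eta\sigma)(-\partial_1+\eta\sigma)-\partial_2^2\ge0 ,
\end{equation}
and it gives $E=|Z|+S_\eta$. Thus $\sup_\lambda E\ge|Z|$ for all $\sigma$
and $v$ in our classes.

\section{The tension at the next order in $1/N$}

We return to the massive phase of the sigma model. This section has the
usual status of $1/N$ perturbation theory, and nothing above depends on it.
Corrections in the homogeneous vacuum were studied in \cite{km,gracey}, and
we claim no novelty for the gap equation below.
The idea of reading a quantum tension from a boundary term is familiar
from Wess-Zumino models \cite{svv,rvw}.

Integrating out $\Phi_j$ and then the quadratic fluctuations of $\Sigma$
gives $\Gamma=\Gamma_0+\Gamma_1+O(1/N)$, where
\begin{equation}
 \Gamma_0=\frac N2{\rm Str}\ln(\cD+\Sigma)+\frac N{2g^2}\int\Sigma,\qquad
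 \Gamma_1=\frac12{\rm Str}\ln K,\qquad
 K=\frac{\delta^2\Gamma_0}{\delta\Sigma\,\delta\Sigma}.
\end{equation}
We cut off the momentum of the $\Sigma$ line, which respects supersymmetry
and the symmetry $\sigma\to-\sigma$.
Let ${\cal T}=-\delta\Gamma/\delta\Sigma$ be the tadpole superfield.
For constant $\Sigma=\sigma$ it is a number, which we again call $w(\sigma)$.

\medskip\noindent(1) Tadpole and mass\medskip

Write $\delta_{12}=\delta^2(\theta_1-\theta_2)$. In momentum space
$\cD_p\delta_{12}$ is the exponential of a bilinear in $\theta_1,\theta_2$
which is linear in $p$ and vanishes at $\theta_1=\theta_2$.
Since $\delta_{12}^2=0$, this implies the product rule \cite{mzj}
\begin{equation}\label{prod}
 (\cD_k+a)\delta_{12}\cdot(\cD_{p-k}+a')\delta_{12}
 =(\cD_p+a+a')\delta_{12}.
\end{equation}
At $\theta_1=\theta_2$ we have $\delta_{12}=0$ and $\cD_p\delta_{12}=1$.
For constant $\sigma$ the $\Phi$ propagator is
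\begin{equation}
 \Delta_{12}=(\cD_p+\sigma)^{-1}\delta_{12}
 =-\frac{(\cD_p-\sigma)\delta_{12}}{p^2+\sigma^2}.
\end{equation}
Its coincidence limit gives $w_0=\frac N2[G(\sigma^2)-1/g^2]$, as in (\ref{Z}).
The kernel of $K$ is $-\frac N2\Delta_{12}\Delta_{21}$, so (\ref{prod}) gives
\begin{equation}
 K=-\frac N2\,b(p)\,(\cD_p-2\sigma),\qquad
 b(p)=\int\frac{d^Dk}{(2\pi)^D}
 \frac1{(k^2+\sigma^2)((p-k)^2+\sigma^2)} .
\end{equation}

The tadpole of $\Gamma_1$ is the cubic vertex of $\Gamma_0$ with two legs
joined by $K^{-1}$. By supertranslation invariance we may fix one of the
joined points and integrate over the external point instead.
This turns the vertex into $\partial_\sigma K$, and so
\begin{equation}
 w_1=-\frac12\int\frac{d^Dp}{(2\pi)^D}
 \left[\frac{\partial_\sigma b}{b}+\frac{2(\cD_p+2\sigma)}{p^2+4\sigma^2}\right]
 \delta_{12}\Big|_{\theta_1=\theta_2}=-G(4\sigma^2).
\end{equation}
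The function $b$ has dropped out.

The self-energy of $\Phi$ at order $1/N$ is the product of $\Delta_{12}$
and the kernel of $K^{-1}$. By (\ref{prod}) its superspace structure is
\begin{equation}
 (\cD_{p-k}-\sigma)\delta_{12}\cdot(\cD_k+2\sigma)\delta_{12}
 =(\cD_p+\sigma)\delta_{12}.
\end{equation}
It is thus the inverse free propagator times a function of $p^2$.
That function is regular at $p^2=-\sigma^2$, since the threshold lies at
$p^2=-9\sigma^2$. The pole is not shifted, and the physical mass $m$ is the
root of $w=w_0+w_1$:
\begin{equation}\label{gap}
 NG(m^2)-2G(4m^2)=\frac N{g^2}.
\end{equation}
Eliminating $g$ and using (\ref{Gdiff}), we find
\begin{equation}\label{w1}
 w(\sigma)=\frac{N-2}{8\pi}\ln\frac{m^2}{\sigma^2}\quad(D=2),\qquad
 w(\sigma)=\frac{N-4}{8\pi}(m-|\sigma|)\quad(D=3),
\end{equation}
up to terms of order $1/N$.

\medskip\noindent(2) Tension\medskip

We assign the $1/N$ shift of $1/g^2$ in (\ref{gap}) to $\Gamma_1$, so that
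the leading wall (\ref{wall}) is built with the physical mass.
This wall is a stationary point of $\Gamma_0$. To the order required, the
tension is therefore $\Gamma_0+\Gamma_1$ evaluated on it, per unit volume of
the wall's world sheet.

A static planar bosonic superfield $Y$ has a fermionic variation
proportional to $(\cD Y|+\gamma\cdot\partial\,Y|)\zeta$, where $\zeta$ is the
supersymmetry parameter. It is invariant under the supercharge with the
appropriate chirality along $x_1$ exactly when $\cD Y|=-\partial_1Y|$.
For $\Sigma$ this is the condition $\lambda=\partial_1\sigma$.
Consider a family of backgrounds obeying it, not necessarily solutions.
Then $\delta\Sigma$ is invariant under the same supercharge.
So is ${\cal T}$, because $\Gamma$ is supersymmetric, and so is their product.
Per unit world volume,
\begin{equation}
 \delta\Gamma=-\int dx_1\,\cD({\cal T}\delta\Sigma)\big|
 =w(\sigma_+)\,\delta\sigma_+-w(\sigma_-)\,\delta\sigma_- .
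\end{equation}
Start from the vacuum $\sigma=-m$, where $\Gamma=0$, and raise $\sigma_+$ to $m$.
This gives $\tau=\int_{-m}^mw\,d\sigma$, which at leading order is the
result of Theorem 3. With (\ref{w1}) it gives
\begin{equation}\label{tension}
 \frac\tau m=\frac{N-2}{2\pi}+O(1/N)\quad(D=2),\qquad
 \frac\tau{m^2}=\frac{N-4}{8\pi}+O(1/N)\quad(D=3).
\end{equation}

There are two independent checks in two dimensions.
With the same regularization $G(M^2)=\frac1{4\pi}\ln(\Lambda^2/M^2)$ in both
terms, (\ref{gap}) gives
\begin{equation}
 m=2^{2/(N-2)}\Lambda\exp\left(-\frac{2\pi N}{(N-2)g^2}\right).
\end{equation}
The prefactor agrees to order $1/N$ with the exact mass gap of Evans and
Hollowood \cite{eh}, which is
$m/\Lambda_{\overline{\rm MS}}=2^{2\nu}\sin(\pi\nu)/\pi\nu$ with $\nu=1/(N-2)$.
Also, the Shankar-Witten $S$ matrix \cite{sw} leads to bound states of mass
$m\sin(k\pi\nu)/\sin(\pi\nu)$. If, as in the Gross-Neveu model, the top of
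this tower is the two-kink threshold, then the kink mass is
$m/(2\sin\pi\nu)$. Its expansion is the first formula in (\ref{tension}).

\section{Conclusion}

At leading order in $1/N$, the energy of the supersymmetric O(N) sigma
model obeys the exact identity (\ref{main}) in two and three dimensions.
The positivity known for constant fields therefore extends to crystals, lumps
and walls of arbitrary shape. The homogeneous supersymmetric vacua are the
only solutions of the constraint with zero energy, and the planar $\tanh$
wall is the only lightest wall. The negative energies reported earlier belong to
backgrounds that violate the constraint.
At the next order, the tension in three dimensions is $(N-4)m^2/8\pi$.

The theorems concern static backgrounds at large $N$, and they do not
construct the theory at finite $N$. For a general superpotential we have
proved the bound and the conditions for equality, but not that a wall
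attaining it exists.

\end{document}
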